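\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\Eb}{\bar E}
\newcommand{\di}{\partial}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bff}{\mathbf f}
\newcommand{\bn}{\mathbf n}
\newcommand{\hD}{\hat D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Integrable sigma models with two-dimensional target]{Invariant characterization and classification of integrable sigma models with two-dimensional target}
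\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider wave maps from the Minkowski plane into a non-flat, real-analytic Riemannian surface. We prove that three properties are equivalent: the equation has a higher symmetry; it has a non-solvable Lax pair that is linear in the first derivatives; and, in some conformal coordinate, the reciprocal of the conformal factor is a biquadratic polynomial. The last property is expressed intrinsically by two identities for the Gauss curvature. No isometry of the target is assumed, and neither the order of the symmetry nor the size of the Lax matrices is bounded.

We then add a non-constant potential, and show that exactly three families have a higher symmetry: the two complex sine-Gordon models and one family with a linear potential. This completes the symmetry classification of relativistic two-field models with a curved Riemannian target.
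\end{abstract}

\maketitle

\section{Introduction}

The basic example of an integrable sigma model is the wave map equation
\begin{equation}\label{sphere}
\phi_{xy}+(\phi_x\cdot\phi_y)\,\phi=0
\end{equation}
for a map $\phi(x,y)$ into the unit sphere in $\R^3$ \cite{P}. Among its special features are the following.
\begin{enumerate}
\item For each $\lambda\neq0$, the operators $\di_x+(\lambda-1)\,\phi\times\phi_x$ and $\di_y+(\lambda^{-1}-1)\,\phi\times\phi_y$, with coefficients in the Lie algebra $(\R^3,\times)$, commute on solutions. This Lax pair is linear in the first derivatives.
\item Solutions with $|\phi_x|=|\phi_y|=1$ satisfy $(|\phi_{xx}|^2)_y=2(\phi_x\cdot\phi_y)_x$. This conservation law corresponds to a symmetry of third order.
\item In a stereographic coordinate $u$, with $v=\bar u$, the metric is $2\,du\,dv/h$, where $h=\frac12(1+uv)^2$ has degree two in each variable.
\item The target has a transitive group of isometries.
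\end{enumerate}

More generally, a Riemannian surface $(N,g)$ and a function $U$ on $N$ determine the Lagrangian $g(\phi_x,\phi_y)+2U(\phi)$, whose field equation is
\begin{equation}\label{main}
\nabla_y\phi_x=\nabla U .
\end{equation}
(A $B$-field on a surface is closed, and would not affect the equation.) We ask for which $g$ and $U$ this system is integrable.

For a single field, Zhiber and Shabat \cite{ZS} determined all equations $u_{xy}=f(u)$ with a higher symmetry. For curved targets, examples have been accumulating since the 1970s. They include the complex sine-Gordon model of Pohlmeyer, Lund and Regge \cite{P,LR}, Getmanov's second complex sine-Gordon model \cite{G}, the sausage model \cite{FOZ}, whose Lax pair was found by Lukyanov \cite{L}, and the elliptic model of Costello and Yamazaki \cite{CY}. The classifications known to us all begin with an ansatz. Getmanov \cite{G} assumes a rotational symmetry. The three-field systems treated in \cite{DMM} are selected by polynomial symmetries of order at most five. Closest to our list is the work of Adler and Shabat \cite{AS}, who classify compatible lattices of a prescribed form and obtain hyperbolic systems governed by a biquadratic polynomial. Lukyanov \cite[\S2]{L} remarks that, without symmetry assumptions, classifying the sigma models with a Lax pair ``seems to be a hopeless task even for lower dimensional target manifolds.'' The usual scattering test is not available either, since it fails for massless fields \cite{HLT}.

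In this paper we solve the problem for non-flat analytic surfaces. When $U$ is constant, we prove that the analogues of (1), (2) and (3) are equivalent, with no assumption like (4). For arbitrary $U$, we prove that \eqref{main} has a higher symmetry if and only if, in a local conformal coordinate and up to an additive constant in $U$, we have $g=2\,du\,dv/h$ and one of the following holds:
\begin{equation}\label{list}
\begin{aligned}
&\text{(I)} && h=\textstyle\sum_{i,j=0}^2h_{ij}u^iv^j, &\qquad& U=0;\\
&\text{(II)} && h=\alpha uv+\beta, && U=a\,uv;\\
&\text{(III)} && h=\alpha uv+\beta, && U=a\,uv(\alpha uv+\beta);\\
&\text{(IV)} && h=u+v, && U=\epsilon u+\bar\epsilon v.
\end{aligned}
\end{equation}
Here $(h_{ij})$ is a constant Hermitian matrix, $\alpha,\beta,a$ are nonzero real constants, and $\epsilon$ is a nonzero complex constant. Models (II) and (III) are the two complex sine-Gordon models. We claim no novelty for the individual models; the new result is that the list is complete.

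Our strategy has parallels with Clelland and Ivey's study of quasilinear, wavelike, autonomous B\"acklund transformations \cite{CI}. They use a coframing adapted to the characteristics to give intrinsic meaning to coordinate-dependent properties, separate powers of the first derivatives to reach an overdetermined system of finite type, and integrate that system in coordinates which it supplies itself. A Lax pair as in (1) is a quasilinear, wavelike, autonomous extension of a two-field system, and similar steps apply to it. To handle arbitrary orders and matrix sizes, we combine them with the leading-coefficient method of \cite{ZS}.

In \S\ref{form-sec} we set up the geometry of symmetries and Lax pairs. In \S\ref{biq-sec} we characterize the metrics in \eqref{list} by their curvature, and construct their Lax pairs and symmetries. The classification is carried out in \S\ref{class-sec} and summarized in Theorem \ref{summary}. In \S\ref{disc-sec} we describe what our hypotheses leave out.

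\section{Geometric formulation of sigma models}\label{form-sec}

Throughout, $(N,g)$ is a connected, oriented, real-analytic surface whose Gauss curvature $K$ is not identically zero. All functions are real-analytic, and may be complex-valued. We shrink domains without comment, in particular to avoid the zeros of a function that does not vanish identically.

\subsection{The frame bundle}
Let $u$ be a conformal coordinate, and write $v=\bar u$, $g=2\,du\,dv/h$ and $\ell=\log h$. Then $K=h\ell_{uv}$, and \eqref{main} is the wavelike system
\begin{equation}\label{uv}
u_{xy}=\ell_uu_xu_y+hU_v,\qquad v_{xy}=\ell_vv_xv_y+hU_u .
\end{equation}
Let $\cP$ be the bundle of oriented orthonormal frames $p=(e_1,e_2)$. It carries horizontal vector fields $E_1,E_2$ and the rotation field $R$, with
\[
[R,E_1]=E_2,\qquad [R,E_2]=-E_1,\qquad [E_1,E_2]=KR .
\]
Let $\theta^1,\theta^2,\rho$ be the dual coframing. Set $e=(e_1-ie_2)/\sqrt2=\sqrt h\,e^{i\vartheta}\di_u$, where $\vartheta$ is the fiber coordinate, and $E=(E_1-iE_2)/\sqrt2$. Then
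\begin{equation}\label{comm}
[R,E]=iE,\qquad [R,\Eb]=-i\Eb,\qquad [E,\Eb]=iKR .
\end{equation}
In particular, a function annihilated by $E$ and $\Eb$ is constant. We say that $q$ has \emph{charge} $k$ if $Rq=ikq$. Thus $E$ raises charge by one and $\Eb$ lowers it by one.

\subsection{Symmetries}
Let $\cE$ be the infinite prolongation of \eqref{main}, with coordinates $x,y,\phi$ and the pure derivatives $\di_x^j\phi$, $\di_y^j\phi$. A function on $\cE$ depends on finitely many of these. The total derivatives $D_x,D_y$ commute, and act on differential forms by Lie differentiation. Their covariant versions are $\nabla_x,\nabla_y$.

A \emph{symmetry} is a real section $V$ of $\phi^*TN$, over an open subset of $\cE$, that satisfies the linearized equation
\begin{equation}\label{lin}
\nabla_x\nabla_yV+MV=0,\qquad MV=\Rm(V,\phi_x)\phi_y-\nabla_V\nabla U .
\end{equation}
Let $C=[\nabla_x,\nabla_y]=\Rm(\phi_x,\phi_y)$. In the basis $\di_u,\di_v$ the connection is $d-\diag(\ell_u\,du,\ell_v\,dv)$, and
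\begin{equation}\label{MC}
\begin{gathered}
C=\diag(\gamma,-\gamma),\qquad \gamma=\ell_{uv}(u_xv_y-v_xu_y),\\
M^u_u=\ell_{uv}v_xu_y-hU_{uv},\qquad M^u_v=-\ell_{uv}u_xu_y-(hU_v)_v .
\end{gathered}
\end{equation}
The other two entries of $M$ are the conjugates of these.

When $U$ is constant, $D_y$ annihilates the variables
\[
\tau=(x,\ |\phi_x|,\ D_x|\phi_x|,\ D_x^2|\phi_x|,\dots),
\]
and $D_x$ annihilates the analogous variables $\sigma=(y,|\phi_y|,D_y|\phi_y|,\dots)$. Every target then has the symmetries $f(\tau)\phi_x$ and $f(\sigma)\phi_y$, which express conformal invariance and must be discounted.

\begin{definition}
If $U$ is not constant, a symmetry is \emph{higher} if it is not a function of $x,y,\phi,\phi_x,\phi_y$ alone. If $U$ is constant, it is \emph{higher} if it is not a function of $\tau,\sigma,\phi,\phi_x,\phi_y$ alone.
\end{definition}

By Noether's theorem \cite[Ch.~5]{O}, the characteristic of a conservation law of \eqref{main} is a symmetry. So our results also apply to higher conservation laws.

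For constant $U$ we use Pohlmeyer's normalization. The operators $D_+=|\phi_x|^{-1}D_x$ and $D_-=|\phi_y|^{-1}D_y$ commute. Define a frame $p\in\cP$ and an angle $\omega$ by
\[
\phi_x/|\phi_x|=e_1,\qquad \phi_y/|\phi_y|=ce_1+se_2,\qquad c=\cos\omega,\quad s=\sin\omega,
\]
and let $\kappa$ be the geodesic curvature of the $x$-curves. On functions of $p$ we have $D_+=E_1+\kappa R$ and $D_-=cE_1+sE_2$. Since these commute,
\begin{equation}\label{cheb}
D_+\omega=-\kappa,\qquad D_-\kappa=Ks .
\end{equation}
For the sphere \eqref{sphere}, this is the sine-Gordon equation. The functions $\tau,\sigma,p$, $\kappa_j=D_+^j\kappa$ and $\omega_j=D_-^j\omega$ $(j\ge0)$ are coordinates on $\cE$.

\subsection{Lax pairs}
Let $U$ be constant. We consider Lax pairs of the form used in \cite{L,M}.

\begin{definition}
A \emph{quasilinear Lax pair} is a pair of operators
\[
D_x+(A+\Phi)(\phi_x),\qquad D_y+(A-\Phi)(\phi_y)
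\]
that commute on $\cE$, where $A$ and $\Phi$ are $1$-forms on an open subset of $N$ with values in complex square matrices.
\end{definition}

Couple the Levi-Civita connection to $\ad A$, and keep the notation $\nabla,E,\Eb$ for the coupled derivatives. If $F_A$ is the curvature of $A$, the commutator of the two operators is
\[
F_A(\phi_x,\phi_y)-[\Phi(\phi_x),\Phi(\phi_y)]-(\nabla_{\phi_x}\Phi)(\phi_y)-(\nabla_{\phi_y}\Phi)(\phi_x)-2\Phi(\nabla_y\phi_x).
\]
It vanishes on $\cE$ exactly when $\nabla\Phi$ is skew and $F_A(e,\bar e)=[\Phi(e),\Phi(\bar e)]$. Set $\ba=\Phi(e)$, $\bb=\Phi(\bar e)$, $\bc=\Eb\ba$ and $\bff=[\ba,\bb]$. On functions of charge $k$ we then have $[E,\Eb]=-kK+\ad\bff$, and we obtain a system of finite type:
\begin{equation}\label{laxsys}
\begin{aligned}
E\ba&=0, &\qquad E\bb&=-\bc, &\qquad E\bc&=-K\ba+[\bff,\ba],\\
\Eb\ba&=\bc, & \Eb\bb&=0, & \Eb\bc&=K\bb+[\bff,\bb].
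\end{aligned}
\end{equation}
Hence $E\bff=[\bc,\ba]$ and $\Eb\bff=[\bc,\bb]$. Expanding $[E,\Eb]\bc=[\bff,\bc]$ and using the Jacobi identity gives
\begin{equation}\label{laxrel}
4[\bff,\bc]=(EK)\,\bb+(\Eb K)\,\ba .
\end{equation}
By \eqref{laxsys}, the Lie algebras generated by $\ba,\bb,\bc$ form a parallel bundle over the domain in $N$. We call the Lax pair \emph{non-solvable} if these algebras are not solvable. (Otherwise the pair can be gauged into triangular form, and the linear problem reduces to quadratures.)

\section{Biquadratic and bi-affine metrics}\label{biq-sec}

\subsection{Intrinsic characterization}
\begin{definition}
The metric $g$ is \emph{bi-affine} (resp.\ \emph{biquadratic}) if each point has a conformal coordinate in which $h$ is a polynomial of degree at most one (resp.\ two) in each of $u$ and $v$.
\end{definition}

\begin{prop}\label{intrinsic}
The metric is bi-affine $(k=1)$ or biquadratic $(k=2)$ if and only if some open subset of $\cP$ carries a function $q$ of charge $k$ with
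\begin{equation}\label{q}
Eq=0,\qquad \Eb q=E^{k-1}K .
\end{equation}
\end{prop}

\begin{proof}
Writing $q=h^{k/2}e^{ik\vartheta}w(u,v)$ turns \eqref{q} into
\[
(h^kw)_u=0,\qquad w_v=h^{-1}\di_u^{k-1}K .
\]
The functions $S_1=\ell_u$ and $S_2=\ell_{uu}+\frac12\ell_u^2$ satisfy
\begin{equation}\label{S}
(h^kS_k)_u=h^{k-1}\di_u^{k+1}h,\qquad (S_k)_v=h^{-1}\di_u^{k-1}K .
\end{equation}
So if $h$ has degree at most $k$ in $u$, we may take $w=S_k$.

Conversely, given $w$, the difference $w-S_k$ is holomorphic. Under a change of coordinate $\tilde u=f(u)$ we have $\tilde h=|f'|^2h$, $(f')^k\tilde w=w$ and $(f')^k\tilde S_k=S_k+s_k(f)$, where $s_1(f)=f''/f'$ and $s_2(f)$ is the Schwarzian derivative. Solving $s_k(f)=w-S_k$ gives a coordinate in which $w=S_k$. In it $\di_u^{k+1}h=0$, and since $h$ is real, $\di_v^{k+1}h=0$ also. Finally, \eqref{q} and $Rq=ikq$ form a linear total differential system with analytic coefficients. A local solution therefore continues along every path, and such a coordinate exists near every point.
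\end{proof}

Applying $[E,\Eb]$ to $q$ gives $E^kK=-kKq$. Thus $q$ is unique, and $g$ is biquadratic exactly when
\begin{equation}\label{curv}
E\big(K^{-1}E^2K\big)=0,\qquad \Eb\big(K^{-1}E^2K\big)=-2EK
\end{equation}
wherever $K\neq0$. The condition will first reach us in the following form.

\begin{lemma}\label{fourier}
Suppose that a function $Q$ on an open subset of $\cP$ satisfies
\[
E_1Q=\mu_0E_1K+\mu_1K,\qquad E_2Q=\mu_2K
\]
with constants $\mu_j$. If $\mu_0\ne0$, then $g$ is biquadratic. If $\mu_1+i\mu_2\neq0$, then $g$ is bi-affine.
\end{lemma}

\begin{proof}
The functions $EQ$ and $\Eb Q$ equal $\frac12\mu_0(EK+\Eb K)+\frac1{\sqrt2}(\mu_1\mp i\mu_2)K$, respectively, and the three terms have charges $1,-1,0$. For $k=1$ or $2$, let $\Pi$ be a polynomial that equals $1$ at $ki$ and vanishes at the other points of $\{0,\pm i,\pm2i\}$. Put $q=\Pi(R)Q$. By \eqref{comm},
\begin{gather*}
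Eq=\Pi(R-i)EQ=0,\\
\Eb q=\Pi(R+i)\Eb Q=\tfrac12\mu_0\Pi(2i)EK+\tfrac1{\sqrt2}(\mu_1+i\mu_2)\Pi(i)K .
\end{gather*}
It follows that $(R-ik)q$ is annihilated by $E$ and $\Eb$, and so is constant. After adding a constant to $q$ and rescaling, Proposition \ref{intrinsic} applies.
\end{proof}

\subsection{Construction of Lax pairs}
\begin{prop}\label{laxexist}
If $g$ is biquadratic and $U$ is constant, then near each point there is a one-parameter family of non-solvable quasilinear Lax pairs with values in $\mathfrak{sl}_2(\C)$. They are inequivalent under gauge transformations on $N$, and the commutativity of each is equivalent to \eqref{main}.
\end{prop}

\begin{proof}
Let $q$ solve \eqref{q} with $k=2$, let $\mu\in\C$, and put $r=\mu-K/4$. On the bundle $(TN\otimes\C)\oplus\C$, with basis $\ba=e$, $\bb=\bar e$, $\bc=1$, define a connection by the first two columns of \eqref{laxsys} and
\[
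E\bc=-(K+r)\ba+\tfrac12q\,\bb,\qquad \Eb\bc=(K+r)\bb-\tfrac12\bar q\,\ba .
\]
Define a symmetric bilinear form by
\begin{gather*}
\ip\ba\ba=\tfrac12q,\qquad \ip\bb\bb=\tfrac12\bar q,\qquad \ip\ba\bb=r,\\
\ip\ba\bc=\tfrac14EK,\qquad \ip\bb\bc=-\tfrac14\Eb K,\qquad \ip\bc\bc=\tfrac14(E\Eb K+q\bar q)-Kr-r^2 .
\end{gather*}
This form is parallel, as one checks from \eqref{q}, its consequences
\[
E^2K=-2Kq,\qquad E(E\Eb K)=-2q\,\Eb K-3K\,EK,
\]
and their conjugates. Its determinant is a monic quartic in $\mu$, so it is nondegenerate near a given point for all but four values of $\mu$ at most.

An orthonormal frame identifies the fibers with $(\C^3,\times)\cong\mathfrak{sl}_2(\C)$, and the connection with $d+\ad A$. Let $\Phi$ be the inclusion of $TN\otimes\C$; then $\nabla\Phi$ is skew. Since $[\bff,z]=\ip\ba z\bb-\ip\bb z\ba$, all of \eqref{laxsys} holds. Hence $F_A(e,\bar e)-\bff$ commutes with the independent elements $\ba$ and $\bb$, and must vanish. So we have a Lax pair, and $\Phi$ is injective. The parameter $\mu=\ip\ba\bb+K/4$ is gauge invariant.
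\end{proof}

\subsection{Construction of symmetries}
Suppose that $h$ is bi-affine, so that $\ell_{uu}+\ell_u^2=\ell_{vv}+\ell_v^2=0$, and set
\[
\Xi=h_uU_v-h_vU_u .
\]
From \eqref{uv} and \eqref{MC} we obtain
\begin{equation}\label{reduce}
\begin{gathered}
\gamma=D_y(\ell_uu_x-\ell_vv_x)-\Xi,\qquad M^u_u=D_y(\ell_vv_x)-(hU_u)_v,\\
M^u_v=-\nabla_y(\ell_vu_x)-hU_{vv}.
\end{gathered}
\end{equation}
In the last formula, $\nabla_y=D_y-\ell_uu_y+\ell_vv_y$ is the covariant derivative of a $(u,v)$ entry.

\begin{prop}\label{symexist}
Every model in \eqref{list} has a higher symmetry.
\end{prop}

\begin{proof}
For (I), equations \eqref{q} give $E_1(q+\bar q+K)=2E_1K$ and $E_2(q+\bar q+K)=0$. By \eqref{cheb},
\[
D_-(\kappa^2+q+\bar q+K)=2D_+(Kc),
\]
so $|\phi_x|(\kappa^2+q+\bar q+K)$ is a conserved density.

For the other models, set $T=u_xv_x/h$, $W=u_{xx}/u_x-\ell_vv_x$ and $Z=hU_v/u_x$. Then
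\begin{gather*}
D_xT=T(W+\bar W),\qquad D_yT=T(Z+\bar Z)=D_xU,\\
D_yW=D_xZ+\Xi,\qquad D_xZ+WZ=(hU_v)_u+hU_{vv}v_x/u_x .
\end{gather*}
Write $\sim$ for equality modulo total $x$-derivatives. Integration by parts gives
\[
D_y(TW)\sim WU_uu_x-\bar WU_vv_x+\Xi T\sim U_{vv}v_x^2-U_{uu}u_x^2+2\Xi T .
\]
In (II) and (IV), $U_{uu}=U_{vv}=0$ and $\Xi$ is constant, so $\operatorname{Im}(TW-2\Xi yT)$ is a conserved density. In (III) we have $\Xi=U_{vvv}=0$, $(hU_v)_u=6\alpha U+a\beta^2$ and $hU_{uvv}+2h_uU_{vv}=4\alpha U_v$. Therefore
\[
D_y(TW\bar W)=(hU_v)_uD_xT+\bar WU_{vv}v_x^2+WU_{uu}u_x^2\sim-8\alpha T\,D_xU ,
\]
and $TW\bar W+4\alpha T^2$ is a conserved density.

For each of these densities $\varrho$, the highest-order terms of the characteristic are those of $\di\varrho/\di\phi_x-D_x(\di\varrho/\di\phi_{xx})$. The resulting symmetry involves $\kappa_1$ in case (I), has order two in (II) and (IV), and has order three in (III).
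\end{proof}

\section{Classifying integrable sigma models}\label{class-sec}

We now prove the converses of Propositions \ref{laxexist} and \ref{symexist}. The argument divides according to whether $U$ is constant.

\subsection*{Case 1: $U$ constant}
We work in the coordinates $\tau,\sigma,p,\kappa_j,\omega_j$, and start with two observations.

First, if $D_-F$ depends only on $\tau,p,\omega$ and the $\kappa_j$, then $F$ depends only on $\tau,p$ and the $\kappa_j$. Indeed, a highest $\omega_j$ or $D_y^j|\phi_y|$ in $F$ would produce the next one in $D_-F$, and once these are excluded, $F_y/|\phi_y|$ is the only term containing $|\phi_y|$. Since $D_-$ does not involve $\tau$, we may also fix the value of $\tau$ in such an equation.

Second, let $\di_j=\di/\di\kappa_j$ for $j\geq0$, and $\di_{-1}=R-\di/\di\omega$. The function $D_-\kappa_j=D_+^j(Ks)$ involves only $p,\omega,\kappa_0,\dots,\kappa_{j-1}$, and $\di_{j-1}D_-\kappa_j=-Kc$. Also $[\di_{-1},cE_1+sE_2]=0$. Thus, for $F=F(\tau,p,\kappa_0,\dots,\kappa_j)$,
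\[
\di_jD_-F=D_-\di_jF,\qquad \di_{j-1}D_-F=D_-\di_{j-1}F-Kc\,\di_jF .
\]
In particular, if $\di_jF\ne0$, then
\begin{equation}\label{descent}
\di_jD_-F=\di_{j-1}D_-F=0\quad\Longrightarrow\quad D_-\big(\di_{j-1}F/\di_jF\big)=Kc .
\end{equation}

\begin{lemma}\label{cigar}
If $D_-\chi=Kc$ or $D_+\chi=Kc$ has a local solution, then $g$ is bi-affine.
\end{lemma}

\begin{proof}
Interchanging $x$ and $y$ if necessary, we treat the first equation. Choose a real local solution $\chi(p,\kappa_0,\dots,\kappa_j)$ with $j\geq-1$ as small as possible. Suppose that $j\ge0$, and let $I=\di_j\chi$, so that $D_-I=0$. If $I$ involved $\kappa_j$, we could eliminate $\kappa_j$ from $\chi$ by restricting to a level set of $I$. If the highest $\kappa_i$ in $I$ had $0\le i<j$, then \eqref{descent} applied to $I$ would give a solution of lower order. So $I$ is a function of $p$, hence a constant. If $j\ge1$, then \eqref{descent} applied to $\chi$ again gives a solution of lower order.

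Therefore $\chi=\mu\kappa+Q(p)$ for a real constant $\mu$, possibly zero. Comparing coefficients of $c$ and $s$ gives $E_1Q=K$ and $E_2Q=-\mu K$, and Lemma \ref{fourier} applies.
\end{proof}

Symmetries and Lax pairs will both lead to the equation in the next proposition.

\begin{prop}\label{flux}
Suppose that $g$ is not bi-affine. Then every solution of $D_-l=0$ is a function of $\tau$. If, for some nonzero solution $l$ and some integer $n\neq0$, the equation
\begin{equation}\label{key}
D_-\varrho=n\,l\,D_+(Kc)+Kc\,D_+l
\end{equation}
has a local solution $\varrho$, then $g$ is biquadratic.
\end{prop}

\begin{proof}
By \eqref{descent} and Lemma \ref{cigar}, $l$ involves no $\kappa_j$. Then $E_1l=E_2l=0$, so $l=l(\tau)$. Now fix $\tau$ in \eqref{key}, and set $F=\varrho/(nl)-\frac12\kappa^2$. Since $D_+(Kc)=cE_1K+\kappa Ks$, we have
\[
D_-F=(E_1K+\mu_1K)\,c
\]
for a constant $\mu_1$. Again by \eqref{descent} and Lemma \ref{cigar}, $F$ involves no $\kappa_j$ with $j\ge1$. Moreover $D_-\di_0F=0$, so $F=Q(p)-\mu_2\kappa$ with $\mu_2$ constant. Then $Q$ satisfies the hypotheses of Lemma \ref{fourier} with $\mu_0=1$.
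\end{proof}

\medskip\noindent\textbf{Case 1(a):} Suppose that there is a higher symmetry.

\begin{prop}\label{massless}
If $U$ is constant and \eqref{main} has a higher symmetry, then $g$ is biquadratic.
\end{prop}

\begin{proof}
We may assume that $g$ is not bi-affine. We use a coframing adapted to the characteristics, in the manner of \cite{AK}. Work modulo the differentials of $\tau$ and $\sigma$, whose span is preserved by $D_\pm$, and set $\varpi=\rho+d\omega$. Cartan's formula gives
\begin{equation}\label{streq}
\begin{aligned}
D_+\theta^1&=\kappa\theta^2, &\quad D_+\theta^2&=\rho-\kappa\theta^1, &\quad D_+\varpi&=-K\theta^2,\\
D_-\theta^1&=-s\varpi, & D_-\theta^2&=c\varpi, & D_-\rho&=-K(c\theta^2-s\theta^1).
\end{aligned}
\end{equation}
The forms $\theta^1$, $D_-^j\varpi$ and $\eta_j=D_+^j\theta^2$ $(j\ge0)$ are a coframing. For $n\ge-1$, let $\Omega_n$ be spanned by $\theta^1$, all the $D_-^j\varpi$, and the $\eta_j$ with $j\le n$. Then $D_-\Omega_n\subset\Omega_n$, and $\xi\in\Omega_n$ if and only if $D_+\xi\in\Omega_{n+1}$. Also, $dF\in\Omega_1$ exactly when $F$ involves no $\kappa_j$. By the Leibniz rule,
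\begin{equation}\label{eta}
D_-\eta_j=(D_+^jc)\varpi-Kc\,\eta_{j-1}-\big((j-1)D_+(Kc)+KD_+c\big)\eta_{j-2}+\cdots,
\end{equation}
where the dots are a combination of the $\eta_i$ with $i<j-2$, and $\eta_i=0$ for $i<0$.

Let $V=V_1e_1+V_2e_2$ be the symmetry. After interchanging $x$ and $y$ if necessary, $V$ involves some $\kappa_j$. Equation \eqref{lin} can be written as $\nabla_y\nabla_xV+\Rm(V,\phi_y)\phi_x=0$, and its $e_1$ component is $D_-(D_+V_1-\kappa V_2)=0$. So $D_+V_1-\kappa V_2$ is a function of $\tau$. If $V_2$ involved no $\kappa_j$, then neither would $V_1$. Hence $\zeta=dV_2+V_1\rho$ satisfies
\[
\zeta\equiv l\eta_n+l_1\eta_{n-1}+l_2\eta_{n-2}\mod\Omega_{n-3},\qquad l\neq0,\quad n\ge2 .
\]

Define $f$ and $b$ by $D_-V_1=cf-sb$ and $D_-V_2=sf+cb$. Then \eqref{lin} says that $D_+f=0$ and $D_+b=-KV_2$. In particular $df\in\Omega_{-1}$. Setting $\xi=db-KV_1\theta^2$ and using \eqref{streq}, we find
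\[
D_+\xi\equiv-K\zeta\mod\Omega_0,\qquad\qquad D_-\zeta\equiv c\,\xi\mod\Omega_{-1}.
\]
The first congruence gives
\[
\xi\equiv-Kl\,\eta_{n-1}+\big(D_+(Kl)-Kl_1\big)\eta_{n-2}\mod\Omega_{n-3}.
\]
Substitute this into the second and use \eqref{eta}. The coefficient of $\eta_n$ gives $D_-l=0$, and the coefficient of $\eta_{n-2}$ gives \eqref{key} with $\varrho=l_2$. Now apply Proposition \ref{flux}.
\end{proof}

\medskip\noindent\textbf{Case 1(b):} Suppose that there is a non-solvable Lax pair.

We will not need a spectral parameter. Three known ideas enter the proof. Invariant forms turn a Lax pair into Killing tensors \cite{B}; the adjoint linear problem can be used to build a recursion operator (compare \cite{MS}); and, by an argument of Goursat \cite{Go}, a linear relation among solutions along a characteristic forces a Laplace sequence to terminate.

\begin{prop}\label{laxnec}
If $U$ is constant and \eqref{main} has a non-solvable quasilinear Lax pair, then $g$ is biquadratic.
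\end{prop}

\begin{proof}
We may assume that $g$ is not bi-affine, and that $K$ is not constant, since otherwise $q=0$ solves \eqref{q} with $k=2$. Dividing by the radical, we may suppose that $\ba,\bb,\bc$ generate a bundle $\mathfrak s\neq0$ of semisimple Lie algebras. Only the adjoint action is used below. Let $\ip{\ }{\ }$ be the Killing form.

\smallskip
\emph{Step 1: normalizing the form.} Put $q_1=\ip\ba\ba$, $q_2=\ip\bb\bb$ and $r=\ip\ba\bb$. By \eqref{laxsys}, $Er=-\ip\ba\bc$, $\Eb r=\ip\bb\bc$, and
\begin{equation}\label{killing}
Eq_1=\Eb q_2=0,\qquad \Eb q_1=-2Er,\qquad Eq_2=-2\Eb r .
\end{equation}
Applying $[E,\Eb]$ gives $Kq_1=E^2r$ and $Kq_2=\Eb^2r$. Pairing \eqref{laxrel} with $\bc$ gives $dr\wedge dK=0$, so $r=\varphi(K)$ for some function $\varphi$. Pairing it with $\ba$ and $\bb$ gives
\[
2E\ip\bff\bff=r\,EK+q_1\Eb K,\qquad 2\Eb\ip\bff\bff=r\,\Eb K+q_2EK .
\]
The compatibility condition for these is $q_1\Eb^2K=q_2E^2K$. Since also $q_1\Eb^2r=q_2E^2r$, we conclude that
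\[
\varphi''\cdot\big(q_1(\Eb K)^2-q_2(EK)^2\big)=0 .
\]

If $\varphi'$ is a nonzero constant, a multiple of $q_1$ solves \eqref{q} and we are done. If $\varphi'=0$, then $q_1=q_2=0$. In the remaining case, $q_1=(\psi EK)^2$ and $q_2=(\psi\Eb K)^2$ for a function $\psi$ on $N$, which is nonzero by \eqref{killing}. Define a $1$-form $\xi$ by $\xi(e)=\psi EK$ and $\xi(\bar e)=-\psi\Eb K$. Then \eqref{killing} says that $\nabla\xi$ is skew. Replace $\mathfrak s$ by $\mathfrak s\oplus\C$, with $\C$ central, and $\Phi$ by $(\Phi,\xi)$. Extend the form by $\ip z{z'}=-zz'$ on the center. Equations \eqref{laxsys} persist, and now $q_1=q_2=0$.

So we may assume that $q_1=q_2=0$. By \eqref{killing}, $r$ is then constant, and $\ip\Phi\Phi=r\,g$.

\smallskip
\emph{Step 2: the adjoint linear problem.} Let $\hD_\pm$ be the commuting derivatives obtained by coupling $D_\pm$ to $\ad(A\pm\Phi)$. Put $\Phi_j=\Phi(e_j)$ and
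\[
\bn=c\Phi_2-s\Phi_1,\qquad \Psi_\pm=(\nabla_{e_1}\Phi)(e_2)\pm[\Phi_1,\Phi_2].
\]
Then
\begin{equation}\label{adj}
\begin{aligned}
\hD_+\Phi_1&=\kappa\Phi_2, &\quad \hD_+\Phi_2&=\Psi_+-\kappa\Phi_1, &\quad \hD_+\Psi_-&=-K\Phi_2,\\
\hD_-\Phi_1&=-s\Psi_-, & \hD_-\Phi_2&=c\Psi_-, & \hD_-\Psi_+&=-K\bn .
\end{aligned}
\end{equation}
The first two columns hold because $\nabla\Phi$ is skew, and the third is their compatibility condition. They also give $\hD_+\bn=c\Psi_+$. These equations have the same form as \eqref{streq}. Hence \eqref{eta} holds with $\hD_+^j\Phi_2$ and $\Psi_-$ in place of $\eta_j$ and $\varpi$.

We claim that the functions $\lambda_j=\ip{\hD_+^j\Phi_2}{\Psi_+}$, $j\geq 0$, do not all vanish. Let $\cW$ be the $\hD_+$-invariant bundle spanned by the $\hD_+^j\Phi_2$. Suppose first that $\Psi_-\notin\cW$, and take the least $t\ge1$ for which there is a relation
\[
\hD_-^t\Psi_-\equiv\sum_{j<t}f_j\,\hD_-^j\Psi_-\mod\cW .
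\]
Apply $\hD_+$, and use $\hD_+\hD_-^j\Psi_-=-\hD_-^j(K\Phi_2)$. The coefficient of $\hD_-^{t-1}\Psi_-$ gives $D_+f_{t-1}=-Kc$, contradicting Lemma \ref{cigar}.

Thus $\Psi_-\in\cW$, and by \eqref{eta}, $\cW$ is $\hD_-$-invariant as well. Its local Grassmann coordinates $w$ are functions of $p$ and the $\kappa_j$, and $\hD_+$-invariance expresses $D_+w$ in terms of $p$ and $w$. Considering the highest $\kappa_j$ shows that $w$ involves none of them, and then that $Rw=0$. So $\cW$ is a bundle over $N$, parallel for both connections $\nabla\pm\ad\Phi$. It is therefore $\nabla$-parallel, contains $\ba,\bb,\bc$, and is invariant under their adjoint action. Hence it contains the algebra they generate, whose derived algebra is $\mathfrak s$. If all the $\lambda_j$ vanished, the $\mathfrak s$-component of $\Psi_+$ would vanish. By \eqref{adj} so would that of $\bn$, and hence that of $\Phi$, which is absurd. This proves the claim.

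\smallskip
\emph{Step 3: deriving \eqref{key}.} Differentiating $\ip{\Phi_2}{\Phi_2}=r$ gives $\lambda_0=0$, and then $D_-\lambda_0=0$ gives $\ip{\Psi_-}{\Psi_+}=rK$. Let $k$ be the least index with $\lambda_k\neq0$. The functions $\nu_j=\ip{\hD_+^j\Phi_2}{\bn}$ satisfy $\nu_0=rc$ and $\nu_{j+1}=D_+\nu_j-c\lambda_j$. Hence
\[
\nu_k=rD_+^kc,\qquad \nu_{k+2}=rD_+^{k+2}c-D_+(c\lambda_k)-c\lambda_{k+1}.
\]
Insert these and \eqref{eta} into $D_-\lambda_j=\ip{\hD_-\hD_+^j\Phi_2}{\Psi_+}-K\nu_j$. The terms containing $r$ cancel, leaving
\[
D_-\lambda_k=0,\qquad D_-\lambda_{k+2}=-(k+1)\lambda_kD_+(Kc)+Kc\,D_+\lambda_k .
\]
This is \eqref{key} with $n=-(k+1)$, and Proposition \ref{flux} finishes the proof.
\end{proof}

\subsection*{Case 2: $U$ not constant}

\begin{prop}\label{massive}
If $U$ is not constant and \eqref{main} has a higher symmetry, then the model is {\rm(II)}, {\rm(III)} or {\rm(IV)}.
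\end{prop}

We first study the equation $\nabla_yF=G$. Pull $\cP$ back to $\cE$, so that $p$ is now an arbitrary frame at $\phi$. Components of tensors become functions, and $\nabla_y$ becomes a vector field commuting with the rotation $R$ of the frame. Diagonal entries of an endomorphism have charge $0$, and the $(u,v)$ entry, multiplied by $e^{-2i\vartheta}$, has charge $-2$.

As coordinates we use $x,y,p$ and the components $X_j,Y_j\in\R^2$ of $\nabla_x^{j-1}\phi_x$ and $\nabla_y^{j-1}\phi_y$, for $j\ge1$. Then $\nabla_yY_j=Y_{j+1}$ and $\nabla_yX_1=\nabla U$, while $\nabla_y=Y_1^1E_1+Y_1^2E_2$ on functions of $p$. For $j\geq2$,
\[
\nabla_yX_j=\nabla_x^{j-1}\nabla U-\sum_{i=0}^{j-2}\nabla_x^i(CX_{j-1-i}).
\]
This is polynomial in $X_1,\dots,X_{j-1}$ and affine in $Y_1$. By the Bianchi identity,
\begin{equation}\label{sub}
\di(\nabla_yX_j)/\di X_{j-1}=-(M+jC).
\end{equation}

The \emph{order} of a function is the largest $j$ for which it involves $X_j$, or $0$ if there is none. An \emph{integral} is a local solution of $\nabla_yI=0$. Integrals involve no $Y_j$, and those of order $0$ are functions of $x$. Let $m\geq1$ be the least order of an integral that is not a function of $x$, with $m=\infty$ if there is none. We call $G$ \emph{exact} if locally $G=\nabla_yF$ with $F$ of order less than $m$.

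By a \emph{polynomial} we mean a polynomial in $y$, $Y_1$ and the $X_j$ whose coefficients are functions of $p$. Give $y,Y_1,X_j$ the weights $1,-1,j$, so that $\nabla_y$ lowers weight by one.

\begin{lemma}\label{exact}
Let $G$ be an exact polynomial. Then its homogeneous parts are exact. Moreover:
\begin{enumerate}
\item[(a)] If $G$ is a function of $p$ with even charge, then it is constant. In particular, it vanishes if the charge is nonzero.
\item[(b)] If $G$ has weight $1$ and charge $-2$ and is free of $Y_1$, then as a $(u,v)$ entry it is a constant multiple of $U_vu_x$.
\item[(c)] If $G$ is $\ell_{uv}(u_xv_y\pm v_xu_y)$ plus a function on $N$, then $g$ is bi-affine.
\end{enumerate}
\end{lemma}

\begin{proof}
A primitive $F$ involves no $Y_j$, and we may fix $x$. We show that $F$ is a polynomial by induction on its order $j$, reading $X_0$ as $y$. On functions of order at most $j$, derivatives in $X_j$ commute with $\nabla_y$. Sufficiently high derivatives of $F$ in $X_j$ are thus integrals of order less than $m$, hence constants. So $F$ is polynomial in $X_j$, which settles $j=0$. For $j\geq1$, the coefficients of its terms of top degree have polynomial $\nabla_y$-derivatives, and are polynomials by induction. Subtract these terms and repeat.

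We may now separate weights. Suppose that $G$ has weight $d-1\ge0$ and charge $k$, and take $F$ of weight $d$. Then $(R-ik)F$ is an integral of positive weight and of order less than $m$, so it vanishes. Thus $F$ has charge $k$.

Write $\phi_x=X^+e+X^-\bar e$, so that $X^\pm$ has charge $\mp1$. If $d=1$, then $F=wX^++w'X^-+w''y$ with coefficients depending on $p$. In (a), the absence of $Y_1$ makes these coefficients constant. Since $w$ and $w'$ have odd charge, they vanish, and $G=w''$. In (c), $w$ has charge $1$, and the terms containing both $X^+$ and $Y_1$ give $Ew=0$ and $\Eb w=K$. Proposition \ref{intrinsic} applies.

In (b), $F$ is a linear form in $X_2$ plus a quadratic form in $X_1$ and $y$. The terms of $\nabla_yF$ containing both $X_2$ and $Y_1$ show that the coefficients of $X_2$ are constant. They have odd charge, so they vanish. The other coefficients are then constant, and the only monomial of charge $-2$ is $(X^+)^2$. This is the entry $u_x^2/h$, whose covariant derivative is $2U_vu_x$.
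\end{proof}

When $h$ is bi-affine, $\Delta=hh_{uv}-h_uh_v$ is a constant, and it is nonzero because $K=\Delta/h$. An affine change of $u$ reduces $h$ to $\alpha uv+\beta$, with $\alpha\beta\ne0$, or to $u+v$. If moreover $U_{vv}=0$, then up to a constant
\begin{equation}\label{Uaff}
U=a\,uv+\epsilon u+\bar\epsilon v,\qquad a\in\R,\quad\epsilon\in\C .
\end{equation}

\begin{lemma}\label{noint}
Either $m=\infty$ or the model is {\rm(IV)}.
\end{lemma}

\begin{proof}
Suppose that $m<\infty$, and fix $x$. The integrals of order at most $m$ are the common invariants of three vector fields on the space of $(y,p,X_1,\dots,X_m)$, namely the coefficients of $1,Y_1^1,Y_1^2$ in $\nabla_y$. Near a generic point they are the functions of $k\geq1$ independent real integrals. The two components of $\di/\di X_m$ commute with the three vector fields, so they descend to commuting vector fields on an open subset of $\R^k$. These span the tangent space at a generic point, since a common invariant would be an integral of lower order. Hence they are constant in suitable coordinates. This gives an integral $z\cdot X_m+I_0$, where $z\in\R^2$ is a nonzero constant and $I_0$ has order less than $m$. Applying $R$ gives another, with $z$ rotated by a right angle. Combining the two, we obtain an $\R^2$-valued integral $X_m+H$ with $H$ of order less than $m$.

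If $m=1$, then $E_1H=E_2H=0$, so the components of $\nabla U=-H_y$ do not depend on the frame. This forces $\nabla U=0$, which is excluded. So $m\ge2$, and by \eqref{sub},
\[
\nabla_y(\di H/\di X_{m-1})=M+mC .
\]
Thus $\tr M$ and $M^u_v$ are exact, and $g$ is bi-affine by Lemma \ref{exact}(c). By \eqref{reduce} and Lemma \ref{exact}(a), $U_{vv}=0$ and $(hU_u)_v+(hU_v)_u$ is constant. For $U$ as in \eqref{Uaff}, the non-constant part of this expression is $\alpha(4a\,uv+\epsilon u+\bar\epsilon v)$ if $h=\alpha uv+\beta$, and $3a(u+v)$ if $h=u+v$. Since $U$ is not constant, only (IV) remains.
\end{proof}

\begin{proof}[Proof of Proposition \ref{massive}]
We may assume that $m=\infty$. Work modulo $dx$ and $dy$, and set $\eta_0=(du,dv)^{\mathsf T}$ and $\eta_j=\nabla_x^j\eta_0$. For $n\geq-1$, let $\Omega_n$ now be spanned by the components of the $\eta_j$ with $j\le n$ and of all the $\nabla_y^j\eta_0$ with $j\ge1$. Since $\eta_0$ satisfies \eqref{lin}, we have $\nabla_y\eta_1=-(M+C)\eta_0$. By induction, for $j\geq2$,
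\begin{equation}\label{eta2}
\nabla_y\eta_j\equiv-(M+jC)\eta_{j-1}-\Big((j-1)\nabla_xM+\tbinom j2\nabla_xC\Big)\eta_{j-2}\mod\Omega_{j-3}.
\end{equation}

Let $V$ be the symmetry, and put $\zeta=(dV^u,dV^v)^{\mathsf T}$. After interchanging $x$ and $y$ if necessary,
\[
\zeta\equiv L_0\eta_n+L_1\eta_{n-1}+L_2\eta_{n-2}\mod\Omega_{n-3},\qquad L_0\ne0,\quad n\ge2 .
\]
The first equation in \eqref{uv} does not contain $v_x$, and the second does not contain $u_x$. So the exterior derivative of \eqref{lin} has the form $\nabla_x\nabla_y\zeta+M\zeta\equiv\Theta\eta_1$ modulo $\Omega_0$, with $\Theta$ diagonal. It follows that
\[
\nabla_y\zeta\equiv-ML_0\eta_{n-1}+\big(\nabla_x(ML_0)-ML_1+\Theta'\big)\eta_{n-2}\mod\Omega_{n-3},
\]
where $\Theta'=\Theta$ if $n=2$, and $\Theta'=0$ otherwise. Comparison with \eqref{eta2} yields
\begin{subequations}
\begin{align}
\nabla_yL_0&=0,\label{L0}\\
\nabla_yL_1&=[L_0,M]+nL_0C,\label{L1}\\
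\nabla_yL_2&=[L_1,M]+(n-1)(L_1C+L_0\nabla_xM)\label{L2}\\
&\qquad+\nabla_x(ML_0)+\tbinom n2L_0\nabla_xC+\Theta'.\notag
\end{align}
\end{subequations}

Since $m=\infty$ and $V$ is real, \eqref{L0} gives $L_0=\diag(\lambda,\bar\lambda)$ with $\lambda=\lambda(x)\ne0$. The diagonal of \eqref{L1} then shows that $\gamma$ is exact. By Lemma \ref{exact} and \eqref{reduce}, $g$ is bi-affine and $\Xi$ is constant. Thus $D_y\chi=\gamma$, where
\[
\chi=\ell_uu_x-\ell_vv_x-\Xi y .
\]

\medskip\noindent\textbf{Case 2(a):} Suppose that $U_{vv}=0$. For $U$ as in \eqref{Uaff}, we have $\Xi=\alpha(\bar\epsilon v-\epsilon u)$ if $h=\alpha uv+\beta$, and $\Xi=a(u-v)+\bar\epsilon-\epsilon$ if $h=u+v$. Since $\Xi$ is constant, the model is (II) or (IV).

\medskip\noindent\textbf{Case 2(b):} Suppose that $U_{vv}\ne0$. By \eqref{reduce} and Lemma \ref{exact}(a), $M^u_v$ is not exact. But \eqref{L1} gives $\nabla_y(L_1)^u_v=(\lambda-\bar\lambda)M^u_v$, so $\lambda$ is real. Then \eqref{L1} shows that $L_1$ is $n\lambda\diag(\chi,-\chi)$ plus a diagonal matrix depending only on $x$. The $(u,v)$ entry of \eqref{L2} becomes
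\[
\nabla_y(L_2)^u_v=n\lambda\,(\nabla_x+2\chi)M^u_v+\mu(x)M^u_v
\]
for some function $\mu$. Fixing $x$ and taking the part of weight one, we see that $(\nabla_x+2\chi)M^u_v$ is exact. On $(u,v)$ entries we have $[\nabla_x,\nabla_y]=2\gamma$, so $\nabla_x+2\chi$ commutes with $\nabla_y$. By \eqref{reduce}, the polynomial
\[
(\nabla_x+2\chi)(hU_{vv})=(hU_{uvv}+2h_uU_{vv})u_x+hU_{vvv}v_x-2\Xi hU_{vv}\,y
\]
is therefore exact. Lemma \ref{exact}(b) now gives
\[
\Xi=0,\qquad U_{vvv}=0,\qquad hU_{uvv}+2h_uU_{vv}=\nu U_v
\]
for a constant $\nu$.

The first equation says that $U$ is a function of $h$. By the second, $U=b_1h+b_2h^2$ up to a constant, with $b_2\ne0$. The third then reads
\[
4b_2(2h_{uv}h-\Delta)=\nu(b_1+2b_2h).
\]
Hence $\nu=4h_{uv}$ and $b_1h_{uv}=-b_2\Delta\neq0$. So $h=\alpha uv+\beta$ and $\Delta=\alpha\beta$, and $U=b_2h(h-\beta)$. This is (III).

In both cases the coordinate $u$ continues along paths, as in Proposition \ref{intrinsic}. By analyticity the normal form holds near every point of $N$.
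\end{proof}

The next theorem collects the results of \S\ref{biq-sec} and of Propositions \ref{massless}, \ref{laxnec} and \ref{massive}.

\begin{theorem}\label{summary}
Let $(N,g)$ be a connected, non-flat, real-analytic Riemannian surface, and let $U$ be a real-valued analytic function on $N$.
\begin{itemize}
\item If $U$ is constant, the following are equivalent:
\begin{enumerate}
\item equation \eqref{main} has a higher symmetry;
\item it has a non-solvable quasilinear Lax pair, of any matrix size;
\item it has a one-parameter family of inequivalent non-solvable quasilinear Lax pairs in $\mathfrak{sl}_2(\C)$;
\item the Gauss curvature satisfies \eqref{curv};
\item the metric is biquadratic.
\end{enumerate}
\item If $U$ is not constant, then \eqref{main} has a higher symmetry if and only if it is locally one of the models {\rm(II)}, {\rm(III)}, {\rm(IV)} in \eqref{list}.
\end{itemize}
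Whenever there is a higher symmetry, there is one of order at most three.
\end{theorem}

For closed targets the answer can be made global.

\begin{cor}
Let $N$ be closed and oriented, with non-constant curvature, and let $U$ be constant. The conditions of Theorem \ref{summary} hold if and only if one of the following is true:
\begin{enumerate}
\item $N$ is the unit sphere and $g=g_0/Q$, where $g_0$ is the round metric and $Q>0$ is the restriction of a polynomial of degree at most two on $\R^3$;
\item $N$ is a torus and $g=g_0/(b+\cos t)$, where $g_0$ is flat, $b>1$, and $t:N\to\R/2\pi\mathbb Z$ is a non-constant affine map.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $g$ is biquadratic, and use the notation of Proposition \ref{intrinsic} with $k=2$. The function $q$ is unique, hence globally defined, and it is nonzero because $K$ is not constant. So $h^2\bar w\,\di_u^2$ is a nonzero holomorphic section of the square of the tangent bundle, and the genus is $0$ or $1$. In the standard atlas of the sphere or of a flat torus, the transition functions have zero Schwarzian. Thus $(S_2-w)\,du^2$ is a holomorphic quadratic differential.

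On the sphere it vanishes, so $h$ is biquadratic in a stereographic coordinate. The quotients $h/(1+uv)^2$ of this kind are exactly the functions $Q$ in (1). On the torus $S_2-w$ is a constant $\mu$, and \eqref{S} gives $h_{uuu}=2\mu h_u$. Apart from its constant term, the Fourier series of $h$ therefore contains just one pair of opposite frequencies, which gives (2). Conversely, $h=b+\cos(u+v)$ becomes biquadratic in the coordinate $e^{iu}$.
\end{proof}

The sausage is the member $h=1+2b\,uv+u^2v^2$, $b>1$, of the first family. On the other hand, a round torus of revolution has $h$ proportional to $(b+\cos t)^2$. Its wave map equation thus has no higher symmetry and no non-solvable quasilinear Lax pair.

\section{Discussion}\label{disc-sec}

Several related problems fall outside our hypotheses. Curvature enters through \eqref{comm}, which prevents a tensor of nonzero charge from being parallel. On a flat target this mechanism is absent, and further integrable potentials occur, such as those of the Toda systems. We have not treated that case.

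We have also used the Riemannian signature, to pass from a condition in $u$ to its conjugate in $v$. On a Lorentzian surface $u$ and $v$ are independent real coordinates, and one must allow for models that are special in only one of them. In dimension three or more, the curvature is no longer a single function and a $B$-field affects the equations, so Proposition \ref{intrinsic} would need a replacement.

Finally, our results on Lax pairs concern the quasilinear form and a constant potential. The symmetries, by contrast, may depend on derivatives of any order, need not be polynomial, and may contain $x$ and $y$ explicitly. The last freedom is used by model (IV): when $\epsilon$ is not real, the conserved density in Proposition \ref{symexist} depends on $y$. We have not determined whether that model also has an autonomous higher symmetry.

\end{document}
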